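\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\hb}{\mathsf{h}}
\newcommand{\Pc}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}

\title{Sharp stability in Tao's entropy power inequality\\ in every abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every near-extremizer of Tao's discrete entropy power inequality (EPI) is close to a discrete Gaussian on an arithmetic progression. The only assumption is that the entropies are finite. More precisely, for independent random variables in a torsion-free abelian group, a small deficit bounds the squared Hellinger distance to a pair of such Gaussians. The multiplicative constant is asymptotically $1$ and the additive error is doubly exponentially small in the entropy. Both the constant and the order of the error are best possible. Earlier stability results required log-concavity on a prescribed lattice. We prove the same bound in every abelian group and in every rank $d$, where the extremal value is $\frac d2\log 2$ and the Gaussians live on coset progressions. The Gaussian is found by comparing the entropy growth of near-extremizers with a local limit theorem. The constant comes from a second-order expansion that tolerates unbounded perturbations.
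\end{abstract}

\section{Introduction and main results}

\subsection{Tao's entropy power inequality}

The entropy of a discrete random variable $X$ with probability mass function (p.m.f.) $p_X$ is $H(X)=-\sum_xp_X(x)\log p_X(x)$. We use natural logarithms, and all discrete random variables below have finite entropy. For $X,Y$ with values in an abelian group $G$, let
\[
\Delta(X,Y)=H(X'+Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X',Y'$ are independent and have the laws of $X,Y$. By Shannon's EPI \cite{shannon,stam}, the corresponding quantity for differential entropy on $\R^d$ is at least $\frac d2\log2$. We therefore define the \emph{deficit}
\[
\delta_d(X,Y)=\Delta(X,Y)-\tfrac d2\log 2 .
\]
Tao found that the one-dimensional bound has a discrete counterpart:

\begin{theorem}[\cite{tao}]\label{thm:tao}
If $G$ is torsion-free, then $\delta_1(X,X)\geq-o(1)$ as $H(X)\to\infty$.
\end{theorem}

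Wang \cite{wang} recently extended this to summands with different laws. Tao's conjectured extension to $n$ summands was proved for log-concave laws by Gavalakis \cite{gavalakis} and in general by Liu \cite{liu}. A version for prime cyclic groups is due to Gavalakis, Goh and Kontoyiannis \cite{ggk}.

Much less is known about the laws for which the inequality is nearly tight. Gavalakis and Kontoyiannis \cite{gk} proved that if $X$ is \emph{log-concave} on $\Z$, with large variance $\sigma^2$, then
\begin{equation}\label{eq:gk}
D(X\|Z)\leq C_1\,\delta_1(X,X)+C_2\frac{\log\sigma}{\sigma},
\end{equation}
where $D$ is relative entropy and $Z$ is a discretized Gaussian. El Fartass, Gavalakis and Kontoyiannis \cite{egk2} extended \eqref{eq:gk} to different laws, and to log-concave, almost isotropic random vectors in $\Z^d$. For Shannon's EPI, they proved qualitative $L^1$ stability without moment assumptions \cite{egk1}.

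Log-concavity does two jobs in these discrete results. It prescribes the lattice on which the Gaussian lives, and it excludes holes, periodic patterns and distant mass. Theorem~\ref{thm:tao} makes no such assumption, which leaves the basic question: \emph{Must an arbitrary near-extremizer of Tao's EPI be close to a Gaussian?} We prove that it must, with an optimal bound.

\subsection{Stability without log-concavity}

We use the Hellinger distance, defined by
\[
\dH^2(X,Z)=1-\sum_x\sqrt{p_X(x)p_Z(x)}=\tfrac12\sum_x\bigl(\sqrt{p_X(x)}-\sqrt{p_Z(x)}\bigr)^2 .
\]
The total variation distance lies between $\dH^2$ and $\sqrt2\,\dH$, and $2\dH^2\leq D$.

A \emph{Gaussian pair of rank $d$} in $G$ is a pair
\[
Z=a+N_1g_1+\dots+N_dg_d+U,\qquad Z'=b+N'_1g_1+\dots+N'_dg_d+U' .
\]
Here $a,b,g_1,\dots,g_d\in G$, and $N,N',U,U'$ are independent. The variables $U,U'$ are uniform on the same finite subgroup. The p.m.f.\ of $N$ on $\Z^d$ is proportional to $\exp(-\frac12(n-m)^T\Sigma^{-1}(n-m))$, with $m\in\R^d$ and $\Sigma$ positive definite. That of $N'$ has the same $\Sigma$ and any centre $m'$. For independent $X,Y$, let
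\[
\DD_d(X,Y)=\inf \dH\bigl((X,Y),(Z,Z')\bigr),
\]
the infimum being over all Gaussian pairs of rank $d$. In a torsion-free group, a pair of rank one is just two discrete Gaussians of the same spread, on arithmetic progressions with the same step.

\begin{theorem}[Stability in Tao's EPI]\label{thm:one}
There is an absolute constant $c>0$, and for each $\tau\in(0,1)$ there are $\eta,C>0$, such that any two independent random variables $X,Y$ in a torsion-free abelian group satisfy
\[
\delta_1(X,Y)\geq\min\bigl\{(1-\tau)\DD_1(X,Y)^2,\ \eta\bigr\}-C\exp\bigl(-ce^{2H(X)}\bigr).
\]
\end{theorem}

Since $\DD_1\leq1$, it follows that, with absolute constants,
\begin{equation}\label{eq:lin}
\DD_1(X,Y)^2\leq C_1\,\delta_1(X,Y)+C_2\exp\bigl(-ce^{2H(X)}\bigr).
\end{equation}
This is the analogue of \eqref{eq:gk} for arbitrary laws. For log-concave laws its error term is of the form $e^{-c\sigma^2}$. As far as we know, even the qualitative statement is new: if $H(X)\to\infty$ and $\delta_1(X,Y)\to0$, then $X$ and $Y$ approach discrete Gaussians in total variation.

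Our next result says that $1-\tau$ cannot be replaced by a constant larger than $1$, that the error term has the right order, and that relative entropy cannot be used in \eqref{eq:lin}. The last point is a discrete counterpart of the instability found by Courtade, Fathi and Pananjady \cite{cfp}.

\begin{proposition}\label{prop:sharp}
In $G=\Z$, each of the following holds along a suitable sequence with $H(X)\to\infty$:
\begin{enumerate}
\item[(a)] $\delta_1(X,Y)\leq-\frac12\log(1-\frac1n)+o(1)$ and $\DD_1(X,Y)^2\geq1-\sqrt{1-\frac1n}-o(1)$, for any given integer $n\geq2$;
\item[(b)] $\delta_1(X,X)\leq-\exp(-2e^{2H(X)})$;
\item[(c)] $\delta_1(X,X)\leq o(1)$, while $\inf_ZD(X\|Z)\to\infty$, where $Z$ ranges over Gaussians of rank one.
\end{enumerate}
\end{proposition}

\subsection{Arbitrary abelian groups and higher rank}

A \emph{coset progression of rank $r\geq0$} is a set
\[
P=F+\{n_1g_1+\dots+n_rg_r:\ n_i\in\Z,\ |n_i|\leq N_i\},
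\]
where $F$ is a finite subgroup and the $N_i$ are nonnegative integers. Its \emph{volume} is $|F|\prod_i(2N_i+1)$. Let $U_P$ be uniform on $P$, and define
\[
H_d(X)=2\inf\{\Delta(X,U_P):\ P\text{ has rank less than }d\}.
\]
This measures how far $X$ is from structures of rank less than $d$, and it takes the place of the entropy in Theorem~\ref{thm:tao}. In a torsion-free group, $H_1(X)=H(X)$. Hence Theorem~\ref{thm:one} is a special case of our main result:

\begin{theorem}[Stability in every rank]\label{thm:main}
Let $d\geq1$ and $\tau\in(0,1)$. There are $c=c(d)>0$, $\eta=\eta(d,\tau)>0$ and $C=C(d,\tau)$ such that any two independent random variables $X,Y$ in any abelian group satisfy
\[
\delta_d(X,Y)\geq\min\bigl\{(1-\tau)\DD_d(X,Y)^2,\ \eta\bigr\}-C\exp\bigl(-ce^{2H_d(X)}\bigr).
\]
\end{theorem}

In particular, below the threshold $\eta$, the constant relating the deficit to the distance depends on neither the rank nor the group. Two more cases deserve mention.

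\begin{corollary}
The bound $\DD_d(X,Y)^2\leq C_1\delta_d(X,Y)+C_2\exp(-ce^{2h})$ holds for all independent $X,Y$, with constants depending only on $d$, when:
\begin{enumerate}
\item $G=\Z/p\Z$ with $p$ prime, $d=1$, and $h=\min\{H(X),\log p-H(X)\}$;
\item $G=\Z^d$ and $h=\inf_{\xi\in\Z^d\setminus\{0\}}H(\xi\cdot X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $H_1(X)=h$. In the second, a progression $P$ of rank less than $d$ is annihilated by some $\xi\neq0$. For independent $X$ and $U_P$, adding the inequalities $H(X+U_P)\geq H(\xi\cdot X)+H(U_P)$ and $H(X+U_P)\geq H(X)$ gives $H_d(X)\geq h$.
\end{proof}

The proof of Theorem~\ref{thm:main} has a global and a local part, as in the scheme of Bianchi and Egnell \cite{be}. It uses neither Shannon's EPI nor Theorem~\ref{thm:tao}.

The global part, in Section~\ref{sec:global}, considers pairs that asymptotically minimize $\Delta$ among those with large $H_d$. Their sums are again minimizers, so the entropy of an $n$-fold sum grows exactly like a multiple of $\log n$. Comparing a minimizer with its sums and fibres is the method of Gowers, Green, Manners and Tao \cite{ggmt}, and Raghavan \cite{raghavan} used it to obtain logarithmic entropy growth. Tao's inverse theorem then places most of the mass on a lattice, where a local limit theorem estimates the same entropy, including its constant term. Comparing the two expressions determines the rank and shows that $X$ and $Y$ have almost maximal entropy for their covariance.

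The local part, in Section~\ref{sec:local}, treats perturbations of a Gaussian pair of squared Hellinger size $\eps$. These may be unbounded, and may leave the lattice. We cut them at distance $(\frac52\log\frac1\eps)^{1/2}$ from the centre. Mass beyond the cut is visible in $X+Y$ and increases the deficit. Mass inside it is smoothed by convolution. Splitting a perturbation according to its size, as we then do, is a device used in \cite{christ,deffl}.

Because the global part uses compactness, $\eta$ and $C$ are not explicit. For this reason our results give no new bound in the polynomial Freiman--Ruzsa conjecture over $\Z$, which concerns large deficits and which, to our knowledge, remains open; see \cite{raghavan}.

\section{Preliminaries}

\subsection{Entropy inequalities}

We write $\E\Delta(X|J,Y|J')$ for the average of $\Delta$ over the conditional laws of $X$ and $Y$, where the values of $J$ and $J'$ are drawn \emph{independently}. The binary entropy function is denoted by $\hb$. Part (iv) below is a case of the fibring inequality of \cite{ggmt}.

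\begin{lemma}\label{lem:ent}
Let $X,Y$ be independent, $S=X+Y$ and $\Delta=\Delta(X,Y)$.
\begin{enumerate}
\item[(i)] Each of $|H(X)-H(Y)|$, $H(S)-H(X)$ and $|H_d(X)-H_d(Y)|$ is at most $2\Delta$. In particular, $\Delta\geq0$.
\item[(ii)] If $(X,J)$ and $(Y,J')$ are independent, then
\[
\E\Delta(X|J,Y|J')=\Delta+\tfrac12I(X;J)+\tfrac12I(Y;J')-I(J,J';S).
\]
\item[(iii)] $\Delta(S,Y)\leq2\Delta$ and $\E\Delta(X|S,Y)\leq2\Delta$.
\item[(iv)] $\Delta(S,S)+\E\Delta(X|S,Y|S)\leq2\Delta$.
\item[(v)] If $X$ is supported on $n$ translates of a coset progression $P$ of rank less than $d$, then $H_d(X)\leq\log(n^2|P|)-H(X)+2d\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two bounds in (i) follow from $H(S)\geq\max\{H(X),H(Y)\}$. The third is the triangle inequality for the Ruzsa distance $\Delta(X,-Y)$ \cite{tao}, because $U_P$ is symmetric. Part (ii) is the definition of mutual information.

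For (iii), let $Y'$ be a further independent copy of $Y$. The submodularity inequality $H(S+Y')\leq2H(S)-H(X)$ \cite{kv} gives $\Delta(S,Y)\leq\Delta+\frac12(H(S)-H(X))\leq2\Delta$. The second bound follows from (ii) and $I(X;S)=H(S)-H(Y)\leq2\Delta$.

For (iv), take independent copies $(X_i,Y_i,S_i)$, $i=1,2$, of $(X,Y,S)$. Then
\[
2H(S)=H(X_1+Y_2,X_2+Y_1)\geq H(S_1+S_2)+H(X_1+Y_2|S_1,S_2).
\]
Subtract $H(X)+H(Y)$, which equals $H(S)+\frac12H(X_1|S_1)+\frac12H(Y_2|S_2)$.

Finally, $P+P$ is covered by $2^d$ translates of $P$, so $H(X+U_P)\leq\log(2^dn|P|)$. This gives (v).
\end{proof}

Let $X^0$ be $X$ conditioned on an event of probability $1-\theta\geq\frac12$. By (ii), $\Delta(X^0,Y)\leq2\Delta+\log2$, so by (i),
\begin{equation}\label{eq:cond}
|H(X^0)-H(X)|,\ |H_d(X^0)-H_d(X)|\leq6\Delta(X,Y)+2\log2 .
\end{equation}
We will also use two elementary bounds, valid for any $Z$ and any set $A$:
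\begin{equation}\label{eq:hel}
\dH^2(X,Z)\leq\dH^2(X^0,Z)+\theta,\qquad \PP(X\in A)\leq2\PP(Z\in A)+4\dH^2(X,Z).
\end{equation}

\subsection{Lattices and discrete Gaussians}

A \emph{frame of rank $r$} in $G$ is an abelian group $\Gamma$ with homomorphisms $\pi:\Gamma\to\R^r$ and $\rho:\Gamma\to G$, such that $\ker\pi$ is finite and $\pi(\Gamma)$ is a lattice of rank $r$. We write $|x|=|\pi x|$, and attach four numbers to a frame:
\begin{itemize}
\item its \emph{density} $V=|\ker\pi|/\det\pi(\Gamma)$;
\item its \emph{mesh} $\lambda$, the least number such that $\pi(\Gamma)$ contains $r$ linearly independent vectors of length at most $\lambda$;
\item its \emph{injectivity radius} $\ell=\inf\{|x|:x\neq0,\ \rho x=0\}\in[0,\infty]$;
\item its \emph{width} $t=\min\{1/\lambda,\ell\}$.
\end{itemize}
Let $\varphi_s$ be the $\mathcal N(0,sI)$ density on $\R^r$. Nonzero vectors of the dual lattice have length at least $1/\lambda$. So if $\lambda\leq1$, Poisson summation gives, for each polynomial $q$ and each $s\geq\frac12$, uniformly in $y\in\R^r$,
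\begin{equation}\label{eq:poisson}
\frac1V\sum_{x\in\Gamma}(q\varphi_s)(\pi x-y)=\int_{\R^r}q\varphi_s+O_{r,q,s}\bigl(e^{-1/\lambda^2}\bigr).
\end{equation}

For $m\in\R^r$, let $\gamma_m$ be the p.m.f.\ on $\Gamma$ proportional to $\varphi_1(\pi x-m)$. Since $\Gamma\cong\Z^r\times\ker\pi$, the Gaussian pairs of rank $d$ are exactly the translates of the images under $\rho$ of pairs $(\gamma_m,\gamma_{m'})$, on frames of rank $d$. We regard the frame as part of the pair, and speak of the width of the pair. When $t$ is large, the points $\pi x$, $x\in\ker\rho$, are distinct and $1$-separated. Hence the atoms of such a Gaussian in $G$ are $O(1/V)=O(t^{-d})$.

\begin{lemma}\label{lem:cover}
Consider a frame of rank $r\geq1$ with $\lambda\leq1$, and let $B=\rho(\{|x|\leq s\})$, where $s\geq1$. With constants depending only on $r$ and $s$:
\begin{enumerate}
\item[(i)] $B$ is covered by $O(1/\lambda)$ translates of a coset progression of rank $r-1$ and volume $O(\lambda V)$;
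\item[(ii)] if $\rho v=0$ and $|v|>0$, then $B$ lies in a coset progression of rank $r-1$ and volume $O(|v|V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduced basis $b_1,\dots,b_r$ of $\pi(\Gamma)$ \cite{lll}, so that $\prod|b_i|=O(\det\pi(\Gamma))$ and $\lambda\leq\max|b_i|=O(\lambda)$. By Cramer's rule, $|\sum n_ib_i|\leq s$ implies $n_i=O(1/|b_i|)$. Lift the $b_i$ to $\Gamma$ and take $F=\rho(\ker\pi)$. We find that $B$ lies in a coset progression of rank $r$ and volume $O(V)$. Fixing the coefficient of the longest $b_i$ gives (i).

For (ii), apply this construction to $\Gamma/\langle v\rangle$, mapped to $\R^{r-1}$ by $\pi$ followed by orthogonal projection along $\pi v$. This frame has mesh at most $\lambda$ and density $|v|V$. When $r=1$, it is a finite group of order $|v|V$.
\end{proof}

\begin{lemma}\label{lem:width}
There are $t_0,\eps_0,c_1>0$, depending only on $d$, with the following property. If $\Delta(X,Y)\leq d$ and $\dH^2(X,Z)\leq\eps_0$, where $Z$ is a Gaussian of rank $d$ and width $t\geq t_0$, then $t\geq c_1e^{H_d(X)}$.
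\end{lemma}

\begin{proof}
By \eqref{eq:poisson}, $Z$ lies with probability at least $0.9$ in a translate $B'$ of $\rho(\{|x|\leq s\})$, for some $s=s(d)$. Also, $\PP(p_X(X)>4p_Z(X))\leq8\eps_0$. So, by \eqref{eq:hel}, the event $\{X\in B',\ p_X(X)\leq4p_Z(X)\}$ has probability at least $\frac12$ when $\eps_0$ is small. Let $X^0$ be $X$ conditioned on it. Then $H(X^0)\geq\log V-O(1)$.

Whether $t=1/\lambda$ or $t=\ell$, Lemma~\ref{lem:cover} covers $B'$ by $n$ translates of a coset progression $P$ of rank $d-1$, with $n^2|P|=O(tV)$. Lemma~\ref{lem:ent}(v) and \eqref{eq:cond} now give $H_d(X)\leq\log t+O(1)$.
\end{proof}

Both parts of the proof are expressed through the quantity
\begin{equation}\label{eq:E}
\EE(X,Y)=\inf\bigl\{\dH^2(X,Z)+\dH^2(Y,Z')+e^{-t^2/250}\bigr\},
\end{equation}
where $(Z,Z')$ ranges over Gaussian pairs of rank $d$, and $t$ is the width of the pair. This infimum is positive, because the atoms of $Z$ tend to zero as $t\to\infty$.

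\section{Proof of qualitative stability}\label{sec:global}

In this section all pairs $(X_j,Y_j)$ are independent and finitely supported, and the ambient group may depend on $j$.

\begin{proposition}\label{prop:global}
If $H_d(X_j)\to\infty$ and $\limsup_j\delta_d(X_j,Y_j)\leq0$, then $\EE(X_j,Y_j)\to0$.
\end{proposition}

\subsection{Entropy growth}

Define
\[
\kappa=\lim_{h\to\infty}\inf\{\Delta(X,Y):H_d(X)\geq h\},
\]
where the infimum is over finitely supported pairs in all abelian groups. In proving Proposition~\ref{prop:global} we may assume that $\kappa\leq\frac d2\log2$. Call a sequence \emph{extremal} if $H_d(X_j)\to\infty$ and $\Delta(X_j,Y_j)\to\kappa$. Such sequences exist by the definition of $\kappa$. We write $S^{(n)}$ for the sum of $n$ independent copies of $S$.

\begin{lemma}\label{lem:growth}
Let $(X_j,Y_j)$ be extremal and $S_j=X_j+Y_j$. If $n$ is a fixed power of $2$, then
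\[
H\bigl(S_j^{(n)}\bigr)=\tfrac12H(X_j)+\tfrac12H(Y_j)+\kappa\log_2(2n)+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ent}(i) and (iii), $H_d(S_j)\to\infty$. By the same bounds and Markov's inequality, $H_d(X_j|S_j=s)\to\infty$ in probability when $s$ is drawn from the law of $S_j$. Since $\Delta\geq0$, both terms on the left of Lemma~\ref{lem:ent}(iv) are therefore at least $\kappa-o(1)$. Their sum is at most $2\kappa+o(1)$. Hence a pair of independent copies of $S_j$ is again extremal, and the claim follows by induction.
\end{proof}

\subsection{Finding the lattice}

We use two published inverse theorems. In both, $C$ depends only on $K$.

The first is due to Tao \cite[Theorem 1.8(ii),(iii)]{tao}. If $X,Y$ are finitely supported and $\Delta(X,Y)\leq K$, then there is a coset progression $Q$, of rank at most $C$, within transport distance $C$ of both $X$ and $Y$. That is, $X$ and $Y$ can each be coupled with a uniform variable on a translate of $Q$ so that the difference has entropy at most $C$. In this statement $Q$ is allowed to have even side lengths.

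The second is due to Green and Ruzsa \cite{gr}; see also \cite{tv}. If $A$ is finite and $|A+A|\leq K|A|$, then $A$ lies in a translate of a coset progression of rank at most $C$ and volume at most $C|A|$.

For a frame and $\xi\in\R^r$, let $e_\xi$ be the character $x\mapsto e^{i\xi\cdot\pi x}$ of $\Gamma$, and put $\MM(\beta)=\{e_\xi:|\xi|\leq\beta\}$. If $\beta\lambda\leq1$, then $\xi\mapsto e_\xi$ is injective on $\{|\xi|\leq\beta\}$, and the Haar probability measure of $\widehat\Gamma$ restricts to $d\xi/((2\pi)^rV)$ on $\MM(\beta)$.

\begin{lemma}\label{lem:model}
Let $(X_j,Y_j)$ be extremal and fix $\theta\in(0,\frac1{10})$. Along a subsequence, there are frames of a fixed rank $r\geq d$ with the following property. Conditioned separately on events of probability at least $1-\theta-o(1)$, the variables $X_j$ and $Y_j$ become translates of $\rho_j\tilde X_j$ and $\rho_j\tilde Y_j$, where $\tilde X_j,\tilde Y_j$ are independent and $\Gamma_j$-valued. With $W_j=\tilde X_j+\tilde Y_j$:
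\begin{enumerate}
\item[(a)] $|\tilde X_j|$ and $|\tilde Y_j|$ are bounded, the atoms of $\tilde X_j$ and $\tilde Y_j$ are $O(1/V_j)$, and their entropies are $\log V_j+O(1)$;
\item[(b)] $\ell_j\to\infty$ and $\lambda_j=O(1)$, and $\lambda_j\to0$ if $r=d$;
\item[(c)] $\pi_jW_j$ has covariance $2I$ and converges in law;
\item[(d)] $\limsup_j\sup_{\chi\notin\MM_j(\beta)}|\E\chi(W_j)|<1$ for every $\beta>0$.
\end{enumerate}
The constants may depend on $\theta$ and on the sequence.
\end{lemma}

\begin{proof}
By a \emph{model} we mean a subsequence, events of probability at least $1-\theta-o(1)$, and coset progressions $P_j$ of fixed rank, such that the conditioned variables $X_j^0,Y_j^0$ are supported on translates of $P_j$ and have atoms $O(1/\mathrm{vol}(P_j))$.

Models exist. Indeed, Tao's theorem gives $X_j=U_j+\Theta_j$, with $U_j$ uniform on $Q_j$ and $H(\Theta_j)\leq C$. By Markov's inequality, $\Theta_j$ lies with probability at least $1-\theta$ in a set $T_j$ of size at most $e^{C/\theta}$. On this event $X_j\in Q_j+T_j$, and its conditional atoms are $O(1/|Q_j|)$. The same holds for $Y_j$, with a set $T_j'$. Now apply the Green--Ruzsa theorem to $Q_j+(T_j\cup T_j')$.

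Choose a model of least possible rank $r$. Its side lengths $N_1,\dots,N_r$ are eventually positive. Passing to a subsequence, we may assume that $N_i\to\infty$ for $i\leq r_1$ and that the other $N_i$ are constant. Take $\Gamma_j=\Z^r\times F_j$, with $\pi_j(n,f)=(n_i/N_i)_{i\leq r}$ and the natural $\rho_j$. Then $\lambda_j\leq1$, and $V_j$ is comparable to $\mathrm{vol}(P_j)$.

The variable $X_j^0$ has entropy $\log V_j+O(1)$ and lies in boundedly many translates of a progression of rank $r_1$ and size $O(V_j)$. Since $H_d(X_j^0)\to\infty$ by \eqref{eq:cond}, Lemma~\ref{lem:ent}(v) shows that $r_1\geq d$. If $\ell_j$ were bounded along a subsequence, Lemma~\ref{lem:cover}(ii) would give a model of smaller rank. Thus $X_j^0,Y_j^0$ have lifts $\tilde X_j,\tilde Y_j$ satisfying (a) and (b).

Pass to a subsequence along which $\pi_j\tilde X_j$ and $\pi_j\tilde Y_j$ converge in law. We claim that the limit of $\pi_jW_j$ has nonsingular covariance. If not, some nonzero linear form is almost surely constant on both limits. By (a), the limits are absolutely continuous with respect to the product of Lebesgue measure on $\R^{r_1}$ and counting measure on a finite grid. So the form involves only the last $r-r_1$ coordinates. With probability tending to $1$, these coordinates of $\tilde X_j$ and $\tilde Y_j$ then lie in cosets of a fixed subgroup of $\Z^{r-r_1}$ of smaller rank. This contradicts the minimality of $r$.

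It remains to arrange (d), and it suffices to do so for small $\beta$. Call a sequence of characters \emph{resonant} if $|\E\chi_j(W_j)|\to1$. Resonant sequences form a group. For small fixed $\beta$ we have two facts.
\begin{enumerate}
\item[(F1)] If $e_{\xi_j}$ is resonant and $|\xi_j|\leq2\beta$, then $\xi_j\to0$. This holds because the limiting covariance is nonsingular.
\item[(F2)] For some $M$, among any $M+1$ characters with $|\E\chi(W_j)|\geq\frac12$ there are two whose quotient lies in $\MM_j(2\beta)$. Indeed, $|\E\chi'(W_j)|\geq\frac14$ for all $\chi'\in\chi\MM_j(\beta)$, while Parseval's identity gives $\int|\E\chi'(W_j)|^2d\chi'=O(1/V_j)$.
\end{enumerate}
Suppose that, along a subsequence, $W_j$ lies with probability tending to $1$ in a coset of a subgroup $\Gamma_j'$ of fixed index $q$. The $q$ characters that are trivial on $\Gamma_j'$ are resonant and satisfy $\chi^q=1$. By (F1), for large $j$ only the trivial one lies in $\MM_j(2\beta)$. So $q\leq M$ by (F2). Choose $q$ as large as possible, and replace $\Gamma_j$ by $\Gamma_j'$. This requires shrinking the events by probability $o(1)$, translating, and passing to a subsequence. Properties (a), (b), (F1) and (F2) persist, with new constants.

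If (d) now fails, then along a subsequence there are resonant $\chi_j\notin\MM_j(\beta)$. Applying (F2) to the powers of $\chi_j$, and then (F1), we may assume that $\chi_j^l=e_{\xi_j}$ with $l\leq M$ fixed and $\xi_j\to0$. The characters $\chi_je_{-\xi_j/l}$ are resonant, nontrivial and of order at most $l$. They are therefore constant on $W_j$ with probability tending to $1$, and their kernels contradict the maximality of $q$.

Finally, multiply $\pi_j$ by $(\frac12\mathrm{Cov}(\pi_jW_j))^{-1/2}$. These matrices have an invertible limit, so we obtain (c) and keep the other properties.
\end{proof}

\begin{lemma}\label{lem:clt}
In the setting of Lemma~\ref{lem:model}, as $n\to\infty$,
\[
\liminf_j\bigl[H(W_j^{(n)})-\log V_j\bigr]\geq\tfrac r2\log(4\pi en)-o(1).
\]
\end{lemma}

\begin{proof}
Let $p_{j,n}$ be the p.m.f.\ of $W_j^{(n)}$, and fix a small $\beta$. By Fourier inversion, (d) and Parseval's identity, there is $c>0$ such that, for large $j$,
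\[
V_jp_{j,n}(x)=(2\pi)^{-r}\int_{|\xi|\leq\beta}\bigl(\E e_\xi(W_j)\bigr)^ne^{-i\xi\cdot\pi_jx}\,d\xi+O(e^{-cn}).
\]
As $j\to\infty$, $\E e_\xi(W_j)$ converges uniformly on $|\xi|\leq\beta$ to the characteristic function of a bounded law with covariance $2I$ and some mean $a$. Substitute $\xi=u/\sqrt n$ and use dominated convergence. For each $\omega>0$ and all large $n$, we obtain
\[
n^{r/2}V_jp_{j,n}(x)\leq\varphi_2\Bigl(\frac{\pi_jx-na}{\sqrt n}\Bigr)+\omega
\]
for all large $j$ and all $x$. Evaluate at $x=W_j^{(n)}$, take logarithms and then expectations. Let $j\to\infty$, then $n\to\infty$ using the central limit theorem, and then $\omega\downarrow0$. The result follows from $-\int\varphi_2\log\varphi_2=\frac r2\log(4\pi e)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Take any extremal sequence and apply Lemma~\ref{lem:model}. Write $\bar H_j=\frac12H(X_j)+\frac12H(Y_j)$. By \eqref{eq:cond}, $\bar H_j=\log V_j+O(1)$.

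Each summand of $S_j^{(n)}$ comes with two events, and we call it good if both occur. This has probability at least $1-2\theta-o(1)$. Condition on which of the summands other than the first are good. Except with probability exponentially small in $n$, at least $n'=\lfloor(1-3\theta)n\rfloor$ of them are. In that case the conditional entropy of $S_j^{(n)}$ is at least $H(W_j^{(n')})$ for large $j$, since $\ell_j\to\infty$. In every case it is at least $H(S_j)\geq\log V_j-O(1)$. Lemmas~\ref{lem:growth} and~\ref{lem:clt} therefore give
\[
\liminf_j(\bar H_j-\log V_j)+\kappa\log_2(2n)\geq\tfrac r2\log\bigl(4\pi e(1-3\theta)n\bigr)-o(1)
\]
as $n\to\infty$ through powers of $2$. It follows that $\kappa\geq\frac r2\log2$. Since $r\geq d$ and $\kappa\leq\frac d2\log2$, we conclude that $r=d$ and $\kappa=\frac d2\log2$. In particular, the widths of the frames tend to infinity, and
\begin{equation}\label{eq:max}
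\liminf_j(\bar H_j-\log V_j)\geq\tfrac d2\log\bigl(2\pi e(1-3\theta)\bigr).
\end{equation}

Next we show that the discarded mass carries little entropy. From here on, constants depend only on $d$, and we omit the index $j$. Let $\theta_1,\theta_2$ be the probabilities of the complementary events, and let $X^1$ be $X$ conditioned on the first of these. Since $H_d(X^0)\to\infty$, we have $\Delta(X^0,Y^0)\geq\kappa-o(1)$. Lemma~\ref{lem:ent}(ii) then gives $\Delta(X^0,Y^0)=O(1)$ and
\[
\theta_1(1-\theta_2)\Delta(X^1,Y^0)\leq2\theta\kappa+\hb(\theta)+o(1).
\]
Also, $H(X^1)-H(X^0)\leq2\Delta(X^1,Y^0)+2\Delta(X^0,Y^0)$. Hence
\[
H(X)\leq\hb(\theta_1)+H(X^0)+\theta_1\bigl(H(X^1)-H(X^0)\bigr)\leq H(\tilde X)+O(\hb(\theta))+o(1),
\]
and the same holds for $Y$.

Let $m,m'$ be the means of $\pi\tilde X,\pi\tilde Y$. By Lemma~\ref{lem:model}(c) and \eqref{eq:poisson},
\[
\tfrac12D(\tilde X\|\gamma_m)+\tfrac12D(\tilde Y\|\gamma_{m'})=\log V+\tfrac d2\log(2\pi e)-\tfrac12H(\tilde X)-\tfrac12H(\tilde Y)+o(1).
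\]
By \eqref{eq:max} and the preceding estimate, this is at most $O(\hb(\theta))+o(1)$. Data processing and \eqref{eq:hel} then give $\EE(X_j,Y_j)\leq O(\hb(\theta))+o(1)$ along our subsequence. The argument applies to every subsequence and every $\theta$, so $\EE\to0$ along each extremal sequence. Since $\kappa=\frac d2\log2$, the sequence in the proposition is extremal.
\end{proof}

\section{Proof of quantitative stability}\label{sec:local}

\subsection{Expansion near a Gaussian pair}

\begin{proposition}\label{prop:local}
Let $(X_j,Y_j)$ be independent pairs with $\EE(X_j,Y_j)\to0$. There are Gaussian pairs of rank $d$, with widths $t_j\to\infty$, such that the sum $e_j$ of the squared Hellinger distances of $X_j$ and $Y_j$ to the two Gaussians tends to $0$ and, for large $j$,
\[
\delta_d(X_j,Y_j)\geq(1-o(1))\,e_j-e^{-t_j^2/250}.
\]
\end{proposition}

\begin{proof}
We omit the index $j$; constants depend only on $d$. Choose a Gaussian pair for which the expression in \eqref{eq:E} has value $\eps\leq2\EE(X,Y)$, and set
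\[
L=\log(1/\eps),\qquad R=\sqrt{5L/2}.
\]
Then $t\geq10R$, and the errors in \eqref{eq:poisson} are $O(\eps^2)$.

After translating, the pair is $(\rho Z,\rho Z')$, where $Z,Z'$ now denote independent $\Gamma$-valued variables with laws $\gamma=\gamma_m$ and $\gamma'=\gamma_{m'}$. Let $\gamma''$ be the law of $S=Z+Z'$. For values $x,y,s$ of a first summand, a second summand and a sum, write
\[
\bar x=\pi x-m,\qquad\bar y=\pi y-m',\qquad\bar s=\pi s-m-m'.
\]
By \eqref{eq:poisson} and the identity $\varphi_1(u)\varphi_1(z-u)=\varphi_2(z)\varphi_{1/2}(u-z/2)$, each of the ratios
\begin{equation}\label{eq:dens}
\frac{V\gamma(x)}{\varphi_1(\bar x)},\qquad\frac{V\gamma'(y)}{\varphi_1(\bar y)},\qquad\frac{V\gamma''(s)}{\varphi_2(\bar s)}
\end{equation}
is $1+O(\eps^2)$, uniformly. Applying \eqref{eq:poisson} to exponential moments gives
\begin{equation}\label{eq:tail}
\PP(|\bar Z|>z),\ \PP(|\bar Z'|>z)=O(e^{-0.49z^2}),\qquad\PP(|\bar S|>z)=O(e^{-0.245z^2}).
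\end{equation}

\medskip\noindent\emph{Step 1: distant mass.}
Let $J$ and $J'$ be the indicators of $X\notin\rho\{|\bar x|\leq R\}$ and $Y\notin\rho\{|\bar y|\leq R\}$, with means $\theta$ and $\theta'$. Let $T=\rho\{|\bar s|\leq0.95R\}$. By \eqref{eq:hel} and \eqref{eq:tail}, $\theta+\theta'=O(\eps)$ and, eventually,
\[
\PP(X+Y\notin T)\leq\eps^{0.55}.
\]
On the other hand, if $J=1$ and $Y\in\rho\{|\bar y|\leq0.05R\}$, then $X+Y\notin T$. So given $(J,J')=(1,0)$, the event $X+Y\notin T$ has probability $1-o(1)$. The relative entropy of this conditional law of $X+Y$ from its unconditional law is therefore at least $(0.55-o(1))L$. The same holds given $(J,J')=(0,1)$, and so
\[
I(J,J';X+Y)\geq0.54(\theta+\theta')L.
\]
Also, $\hb(\theta)\leq\theta\log(e/\theta)\leq1.04\,\theta L+\eps^{1.04}$, and likewise for $\theta'$. Let $X^0,Y^0$ be $X,Y$ conditioned on $J=0$ and $J'=0$. Lemma~\ref{lem:ent}(ii) and $\Delta\geq0$ give
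\[
\Delta(X,Y)\geq(1-\theta-\theta')\Delta(X^0,Y^0)+0.02(\theta+\theta')L-\eps^{1.04}.
\]
Since $L\to\infty$, it follows that
\begin{equation}\label{eq:far}
\delta_d(X,Y)\geq(1-\theta-\theta')\delta_d(X^0,Y^0)+\theta+\theta'-o(\eps).
\end{equation}

\medskip\noindent\emph{Step 2: matching moments.}
The map $\rho$ is injective on balls of radius $2R$. So $X^0$ and $Y^0$ lift to laws $\mu$ and $\nu$ on $\{|\bar x|\leq R\}$ and $\{|\bar y|\leq R\}$, with no change in their entropies or in that of their sum. Comparing with $\gamma,\gamma'$ conditioned on these balls, the triangle inequality gives
\begin{equation}\label{eq:close}
\dH^2(\mu,\gamma)+\dH^2(\nu,\gamma')=O(\eps).
\end{equation}
For a monomial $q(\bar x)$ of degree at most $2$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum q\,(\mu-\gamma)\Bigr|\leq\|\sqrt\mu-\sqrt\gamma\|_{\ell^2}\,\|q(\sqrt\mu+\sqrt\gamma)\|_{\ell^2}=O(\sqrt\eps),
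\]
because $\|q\sqrt\mu\|_{\ell^2}\leq\|q\sqrt\gamma\|_{\ell^2}+O(R^2\sqrt\eps)=O(1)$. The same holds for $\nu$.

We may therefore shift the centres by $O(\sqrt\eps)$, and then multiply $\pi$ and the centres by a matrix $I+O(\sqrt\eps)$, to arrange that
\begin{equation}\label{eq:match}
\E_\mu\bar x=\E_\nu\bar y=0,\qquad\E_\mu\bar x\bar x^T+\E_\nu\bar y\bar y^T=2I.
\end{equation}
This multiplies each Gaussian by the exponential of a quadratic with coefficients $O(\sqrt\eps)$, which moves it by $O(\sqrt\eps)$ in Hellinger distance. The new width is $t'=(1+o(1))t$. We keep the same notation for the new pair. Then \eqref{eq:dens}, \eqref{eq:tail} and \eqref{eq:close} still hold, and $\mu,\nu$ are supported in balls of radius $R'$, with $R'^2=R^2+o(1)$.

By \eqref{eq:dens} and \eqref{eq:match},
\begin{equation}\label{eq:D}
\delta_d(X^0,Y^0)=\tfrac12D(\mu\|\gamma)+\tfrac12D(\nu\|\gamma')-D(\mu*\nu\|\gamma'')+O(\eps^2).
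\end{equation}
Define the independent random variables $u=\mu(Z)/\gamma(Z)-1$ and $v=\nu(Z')/\gamma'(Z')-1$. Put $\psi(z)=(1+z)\log(1+z)-z$ and $\Pc=\E[\,\cdot\,|S]$. The three relative entropies in \eqref{eq:D} are $\E\psi(u)$, $\E\psi(v)$ and $\E\psi(\Pc(u+v+uv))$.

\medskip\noindent\emph{Step 3: smoothing.}
Write $u=u_1+u_2+u_3$, where
\[
u_1=u\mathbf 1_{\{|u|\leq1/L\}},\qquad u_3=u\mathbf 1_{\{u>1\}},
\]
and split $v$ in the same way. By \eqref{eq:close}, $\E(\sqrt{1+u}-1)^2=O(\eps)$, so
\begin{equation}\label{eq:sizes}
\E(u_1+u_2)^2=O(\eps),\qquad\E|u_2|=O(L\eps),\qquad\E u_3=O(\eps).
\end{equation}

For a function $g$ on $\Gamma$ we have $\Pc g(Z)=\sum_xg(x)\gamma(x)K_x(S)$, where $K_x(s)=\gamma'(s-x)/\gamma''(s)$. Let $K'_y$ be the corresponding kernel for $Z'$. Let $Q_\alpha$ be the orthonormal Hermite polynomials on $\R^d$, and put $M_\varrho(z,z')=\sum_\alpha\varrho^{|\alpha|}Q_\alpha(z)Q_\alpha(z')$. Mehler's formula gives
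\[
M_{1/2}(z,z')=\int\frac{\varphi_1(w-z)\varphi_1(w-z')}{\varphi_2(w)}\,dw,\qquad
M_\varrho(z,z)=\frac{e^{\varrho|z|^2/(1+\varrho)}}{(1-\varrho^2)^{d/2}}.
\]
The integrand is a multiple of a translate of $\varphi_{2/3}$. So by \eqref{eq:poisson} and \eqref{eq:dens},
\begin{equation}\label{eq:mehler}
\E[K_x(S)K_{x'}(S)]=(1+O(\eps^2))M_{1/2}(\bar x,\bar x'),
\end{equation}
and similarly when either kernel is replaced by $K'$. In particular, for $|\bar x|\leq R'$,
\[
\|K_x(S)\|_2=O(e^{R^2/6})=O(\eps^{-5/12}),\qquad\sup_sK_x(s)=O(e^{R^2/2})=O(\eps^{-5/4}),
\]
the second bound coming directly from \eqref{eq:dens}. On the event $|\bar Z|>R'$ we have $u=-1$, and this event has probability $O(\eps^{1.2})$. Minkowski's inequality and \eqref{eq:sizes} now give
\begin{equation}\label{eq:smooth}
\|\Pc|u_2|\|_2+\|\Pc u_3\|_2=O(L\eps^{7/12}+\eps^{0.6})=o(\sqrt\eps),\qquad\Pc u_3=O(\eps^{-1/4}).
\end{equation}
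The same bounds hold for $v$.

Let $\tilde u=u_1+u_2$ and $\tilde v=v_1+v_2$, both of which take values in $[-1,1]$. Then $\Pc(u+v+uv)=f+w$, where $w=\Pc(u_3v_3)\geq0$ and
\[
1+f=\Pc\bigl[(1+\tilde u)(1+\tilde v)+u_3(1+\tilde v)+(1+\tilde u)v_3\bigr]\geq0 .
\]
Put $f_1=\Pc(u_1+v_1)$ and $f_2=f-f_1$. By \eqref{eq:smooth} and $\|\tilde u\tilde v\|_2=O(\eps)$, we have $\|f_2\|_2=o(\sqrt\eps)$. Moreover, $|f_1|\leq2/L$ and $\|f_1\|_2=O(\sqrt\eps)$. Where $|f_2|\leq1/L$, we have $\psi(f)\leq(\frac12+o(1))f^2$. Elsewhere, $\psi(f)\leq f^2\leq9f_2^2$. Hence
\[
\E\psi(f)\leq\tfrac12\|f_1\|_2^2+o(\eps).
\]

By convexity,
\[
\psi(f+w)-\psi(f)\leq w\log(1+|f|)+w\log(1+w).
\]
The first term has mean $O(L\eps^2)$, since $\E w=O(\eps^2)$ and $|f|=O(\eps^{-1/4})$. For the second, we use Jensen's inequality, independence, and $z\log(1+z)\leq2\psi(z)$ for $z\geq0$:
\[
\E[w\log(1+w)]\leq\E\bigl[u_3v_3\log\bigl((1+u_3)(1+v_3)\bigr)\bigr]\leq O(\eps)\bigl(\E\psi(u)+\E\psi(v)\bigr).
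\]
Substituting into \eqref{eq:D} gives
\begin{equation}\label{eq:almost}
\delta_d(X^0,Y^0)\geq\bigl(\tfrac12-O(\eps)\bigr)\bigl(\E\psi(u)+\E\psi(v)\bigr)-\tfrac12\|f_1\|_2^2-o(\eps).
\end{equation}

\medskip\noindent\emph{Step 4: the spectral gap.}
Let $a_\alpha=\E[u_1Q_\alpha(\bar Z)]$ and $b_\alpha=\E[v_1Q_\alpha(\bar Z')]$. By \eqref{eq:mehler},
\[
\|f_1\|_2^2=\sum_\alpha2^{-|\alpha|}(a_\alpha+b_\alpha)^2+O(\eps^2).
\]
The error bound and the interchange of sums are justified by
\[
\sum_\alpha2^{-|\alpha|}|Q_\alpha(z)Q_\alpha(z')|=O\bigl(e^{(|z|^2+|z'|^2)/6}\bigr).
\]
We fix $n$ and consider three ranges.

For $|\alpha|\leq2$, \eqref{eq:match} gives $\E[uQ_\alpha(\bar Z)]+\E[vQ_\alpha(\bar Z')]=O(\eps^2)$. Replacing $u,v$ by $u_1,v_1$ changes this by $O(R^2L\eps+\eps^{0.6})$. Thus $a_\alpha+b_\alpha=o(\sqrt\eps)$.

For $3\leq|\alpha|\leq n$, we have $2^{-|\alpha|}(a_\alpha+b_\alpha)^2\leq\frac14(a_\alpha^2+b_\alpha^2)$. By \eqref{eq:poisson}, the Gram matrices of these $Q_\alpha$ under $\gamma$ and $\gamma'$ tend to the identity. So this range contributes at most $\frac14(\E u_1^2+\E v_1^2)+o(\eps)$.

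For $|\alpha|>n$, the Cauchy--Schwarz inequality gives
\[
\sum_{|\alpha|>n}2^{-|\alpha|}a_\alpha^2\leq(2/3)^n\,\E u_1^2\;\E M_{3/4}(\bar Z,\bar Z)=O\bigl((2/3)^n\eps\bigr),
\]
and likewise for $b_\alpha$. As $n$ is arbitrary,
\begin{equation}\label{eq:gap}
\|f_1\|_2^2\leq\tfrac14(\E u_1^2+\E v_1^2)+o(\eps).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
For all $z\geq-1$ we have $\psi(z)\geq(\sqrt{1+z}-1)^2$. Also, as $z\to0$,
\[
\tfrac12\psi(z)-\tfrac18z^2=\bigl(\tfrac12+o(1)\bigr)(\sqrt{1+z}-1)^2.
\]
Use the first fact where $|u|>1/L$ and the second where $|u|\leq1/L$, and do the same for $v$. Then \eqref{eq:almost} and \eqref{eq:gap} give
\[
\delta_d(X^0,Y^0)\geq(1-o(1))\bigl(\dH^2(\mu,\gamma)+\dH^2(\nu,\gamma')\bigr)-o(\eps).
\]
Let $e'=\dH^2(X,\rho Z)+\dH^2(Y,\rho Z')$, computed with the pair from Step 2. By \eqref{eq:hel} and data processing,
\[
e'\leq\dH^2(\mu,\gamma)+\dH^2(\nu,\gamma')+\theta+\theta'=O(\eps).
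\]
Together with \eqref{eq:far}, this shows that $\delta_d(X,Y)\geq(1-o(1))e'-o(\eps)$. Finally, our initial choice gives $\eps\leq2\EE(X,Y)\leq2(e'+e^{-t'^2/250})$. So the pair from Step 2 has the required properties.
\end{proof}

\subsection{Proof of the main theorem and of its optimality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_1$ be as in Lemma~\ref{lem:width}, and put $c=c_1^2/250$. We claim that there are $\eta\in(0,\frac12)$ and $h$ such that every finitely supported pair with $\delta_d(X,Y)\leq\eta$ and $H_d(X)\geq h$ satisfies
\begin{equation}\label{eq:claim}
\delta_d(X,Y)\geq(1-\tau)\DD_d(X,Y)^2-\exp\bigl(-ce^{2H_d(X)}\bigr).
\end{equation}
If not, there is a sequence violating \eqref{eq:claim} with $H_d(X_j)\to\infty$ and $\limsup_j\delta_d(X_j,Y_j)\leq0$. By Proposition~\ref{prop:global}, $\EE(X_j,Y_j)\to0$, so Proposition~\ref{prop:local} applies. The Gaussian pairs it provides satisfy $e_j\geq\DD_d(X_j,Y_j)^2$ and, by Lemma~\ref{lem:width}, $t_j\geq c_1e^{H_d(X_j)}$ for large $j$. Hence \eqref{eq:claim} holds for large $j$, a contradiction.

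Now take any pair with $\delta_d(X,Y)<\eta$, and condition $X$ and $Y$ on finite sets increasing to their supports. By Lemma~\ref{lem:ent}(ii), the upper limit of the deficits is at most $\delta_d(X,Y)$. The distances $\DD_d$ converge, and by \eqref{eq:cond} the value of $H_d$ changes by at most a constant depending on $d$. So \eqref{eq:claim} extends to this pair, with a smaller $c=c(d)$ and a larger $h$.

If $\delta_d(X,Y)\geq\eta$, the theorem is trivial. If $H_d(X)<h$, it follows from $\delta_d\geq-\frac d2\log2$ once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $N$ have p.m.f.\ proportional to $e^{-k^2/2\sigma^2}$ on $\Z$, with $\sigma\to\infty$, and put $\vartheta(s)=\sum_{k\in\Z}e^{-2\pi^2sk^2}$. By Poisson summation and the nonnegativity of relative entropy, any centred integer-valued $W$ with variance $s$ satisfies
\begin{equation}\label{eq:gibbs}
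H(W)\leq\tfrac12\log(2\pi es)+\log\vartheta(s).
\end{equation}

(a) Let $Y$ have the law of $N$, and let $X$ be $N$ conditioned not to be a multiple of $n$. Then $H(X)=H(N)+\log(1-\frac1n)+o(1)$, and \eqref{eq:gibbs} applied to $X+Y$ gives the bound on $\delta_1$. Now consider any sequence of Gaussian pairs $(Z,Z')$. If the step is not $\pm1$, or if the spread stays bounded, then $1-\dH^2(Y,Z')\leq\sqrt{1/2}+o(1)$. Otherwise $Z$ gives mass $\frac1n+o(1)$ to the multiples of $n$, so $1-\dH^2(X,Z)\leq\sqrt{1-1/n}+o(1)$. This gives the bound on $\DD_1$.

(b) Let $X=N$, and let $s\sim\sigma^2$ be its variance. Then
\[
H(X)=\tfrac12\log(2\pi\sigma^2)+\frac{s}{2\sigma^2}+\log\vartheta(\sigma^2)\geq\tfrac12\log(2\pi es)+\log\vartheta(\sigma^2).
\]
So by \eqref{eq:gibbs}, $\delta_1(X,X)\leq\log\vartheta(2s)-\log\vartheta(\sigma^2)\leq-e^{-2\pi^2\sigma^2}$ for large $\sigma$. It remains to note that $2\pi^2\sigma^2\sim(\pi/e)e^{2H(X)}$.

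(c) Let $X=N+MB$, where $M$ is a positive integer and $B$ is Bernoulli with mean $1/\sigma$, independent of $N$. For every $M$, we have $\delta_1(X,X)\leq\delta_1(N,N)+2\hb(1/\sigma)\leq o(1)$. Fix $\sigma$ and $K$, and suppose that $D(X\|Z)\leq K$. Then $Z$ has step $\pm1$, and $p_Z(0)$ and $p_Z(M)$ are bounded below independently of $M$. Since $p_Z$ is unimodal, this is impossible for large $M$. So it suffices to let $M$ grow quickly enough with $\sigma$.
\end{proof}

\end{document}
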